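\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheoremstyle{dash}{}{}{\itshape}{}{\bfseries}{ ---}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{The $c_2$ Completion Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Completion invariance of $c_2$ at $p=2$ by a single swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Yeats proved that all decompletions of a connected 4-regular graph have the same $c_2$-invariant at $p=2$. We give a short proof of their theorem, starting from the definition of $c_2$. The argument is one double count, in which two spanning forests are interchanged. It uses no induction and does not distinguish cases according to the local structure of the graph.
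\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

The \textbf{$c_2$-invariant} was introduced by Schnetz \cite{fq} as an arithmetic counterpart of the Feynman period of a graph. For the graphs of $\phi^4$ theory that arise by deleting a vertex from a 4-regular graph, the period is the same whichever vertex is deleted \cite{census}. This is the \textbf{completion symmetry}, and Brown and Schnetz \cite{k3} conjectured that $c_2$ shares it.

At $p=2$ the conjecture becomes a statement about partitions of the edges into a spanning tree and a spanning 2-forest. Yeats \cite{special} used this to settle the case of an odd number of vertices, and Hu and Yeats \cite{HY} removed the parity restriction. Their proof has three cases, according to the number of common neighbours of two adjacent vertices, and builds several involutions that exchange edges at carefully chosen control vertices. Panzer and Yeats \cite{PY} later proved the conjecture at all primes, and their method gives the simplest earlier proof for $p=2$ that we know of. They show that the relevant counts of edge partitions obey Martin's recurrence, in which a vertex is replaced by all the ways of pairing its edges. Induction through the resulting multigraphs then identifies $c_2$ with a residue of the Martin invariant.

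Here we compare the two counts directly, inside the one graph left by deleting two adjacent vertices. We write down a sum over partitions of its edges into two 2-forests and one extra edge. The sum is symmetric in the two forests, and it can be evaluated from the vertex degrees of a tree. This is Lemma~\ref{swap}, and the theorem follows by adding up six instances of the resulting formula.

The idea of that lemma comes from electrical networks. Let $R$ be the matrix of effective resistances of a connected graph, and let $\tau_z$ be $2$ minus the expected degree of the vertex $z$ in a random spanning tree. Then $R\tau$ is a constant vector, as follows from work of Bapat \cite{bapat}. Richman, Shokrieh and Wu \cite[Proposition 4.10]{RSW} derive this from the symmetry of the matrix $RLR$, where $L$ is the Laplacian. Our double count is a version of their argument for edge partitions. What appears to be new is that it yields completion invariance.

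Section~\ref{S:background} recalls the definitions and rederives the known reduction of $c_2$ to a count. Section~\ref{S:swap} contains the double count, and Section~\ref{S:completing} deduces the theorem. Section~\ref{S:further} comments on parallel edges and on $p>2$.

\section{Background}\label{S:background}

Graphs are simple, except in Section~\ref{S:further}, and spanning subgraphs are identified with their edge sets. A \textbf{spanning $k$-forest} is an acyclic spanning subgraph with $k$ components, some of which may be single vertices. Give each edge $e$ of a graph $K$ a variable $\alpha_e$. The \textbf{monomial} of a spanning forest is the product of the $\alpha_e$ over the edges \emph{not} in it, and the \textbf{Kirchhoff polynomial} $\Psi_K$ is the sum of the monomials of the spanning trees of $K$.

\begin{definition}[Schnetz \cite{fq}]\label{def:c2}
Let $K$ be a connected graph with at least three vertices, and let $[\Psi_K]_q$ be the number of zeros of $\Psi_K$ in $\F_q^{E(K)}$. This number is divisible by $q^2$, and the \textbf{$c_2$-invariant} of $K$ at $q$ is
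\[ c_2^{(q)}(K) = [\Psi_K]_q/q^2 \mod q. \]
\end{definition}

Deleting a vertex $v$ from a 4-regular graph $G$ gives a \textbf{decompletion} $G-v$. If $G-v$ is disconnected then $\Psi_{G-v}=0$ and the same formula gives $c_2=0$. The proofs below include this possibility.

\begin{conjecture}[Brown and Schnetz \cite{k3}]
If $v$ and $w$ are vertices of a connected 4-regular graph $G$, then $c_2^{(q)}(G-v)=c_2^{(q)}(G-w)$ for every prime power $q$.
\end{conjecture}

Throughout Sections~\ref{S:background} and~\ref{S:swap}, $v$ and $w$ are \emph{adjacent} vertices of a 4-regular graph $G$. Put $H=G-\{v,w\}$. Let $A=\{a_1,a_2,a_3\}$ consist of the neighbours of $w$ other than $v$, and let $B$ consist of the three neighbours of $v$ other than $w$. The sets $A$ and $B$ may overlap in any way. The graph $H$ has $h\geq 3$ vertices and $m=2h-3$ edges.

\subsection{Polynomials at a 3-valent vertex}

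Put $f_0=\Psi_H$. Let $f_i$ be the sum of the monomials of the spanning 2-forests of $H$ that separate $a_i$ from both other vertices of $A$. Let $f_{123}$ be the sum of the monomials of the spanning 3-forests of $H$ with $a_1,a_2,a_3$ in different trees. Write $\beta_i$ for the variable of the edge $wa_i$. Sorting the spanning trees of $G-v$ by the edges they use at $w$ gives
\begin{equation}\label{eq:star}
\Psi_{G-v}=f_0(\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3)+(f_2+f_3)\beta_1+(f_1+f_3)\beta_2+(f_1+f_2)\beta_3+f_{123}.
\end{equation}
The only outside fact in our proof is the standard Dodgson identity \cite[Lemma 22]{k3}
\begin{equation}\label{eq:dodgson}
f_0f_{123}=f_1f_2+f_1f_3+f_2f_3 .
\end{equation}
To recall its origin, take the Laplacian of $H$ with edge weights $1/\alpha_e$ and delete the row and column of $a_1$. By the all-minors matrix-tree theorem \cite{chaiken}, the Desnanot--Jacobi identity for the rows and columns $a_2,a_3$ of this matrix reads $f_0f_{123}=(f_1+f_2)(f_1+f_3)-f_1^2$ once denominators are cleared.

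\subsection{From zeros to edge partitions}

\begin{definition}
Let $\cP$ be the set of partitions $(\psi,\phi)$ of $E(H)$ into a spanning tree $\psi$ and a spanning 2-forest $\phi$. We say that $\phi$ \textbf{splits} a set of vertices if the set meets both trees of $\phi$. Let $r_A$ be the number of $(\psi,\phi)\in\cP$ in which $\phi$ splits $A$, and define $r_B$ likewise.
\end{definition}

The next formula is known from \cite{special,HY}. At $p=2$ it can be read off directly from \eqref{eq:star} and \eqref{eq:dodgson}.

\begin{proposition}\label{count}
We have $c_2^{(2)}(G-v)\equiv r_A$ and $c_2^{(2)}(G-w)\equiv r_B \pmod 2$.
\end{proposition}

\begin{proof}
By symmetry we need only treat $G-v$. Put $g=f_1+f_2+f_3$, the sum of the monomials of the 2-forests that split $A$. Fix $\alpha\in\F_2^{m}$ and count the zeros of \eqref{eq:star} among the eight points $\beta\in\F_2^3$.

If $f_0=1$, then adding $(1,1,1)$ to $\beta$ changes the value of \eqref{eq:star}, so there are four zeros. If $f_0=0$, then \eqref{eq:star} is affine in $\beta$, so there are four zeros unless it is constant, when there are none or eight. It is constant exactly when $f_1=f_2=f_3$. This is equivalent to $g=0$, because $f_0=0$ and \eqref{eq:dodgson} allow at most one of $f_1,f_2,f_3$ to be $1$.

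So the number of zeros is divisible by $8$ when $f_0=g=0$, and is $4$ otherwise. Hence
\[ c_2^{(2)}(G-v)=\sum_{\alpha\in\F_2^{m}}(f_0+g+f_0g) \quad\text{in } \F_2. \]
The sum of a monomial over $\F_2^m$ is $1$ if all $m$ variables occur in it, and $0$ otherwise. All terms of $f_0$ have degree $h-2$ and all terms of $g$ have degree $h-1$. These degrees are less than $m$ and add up to $m$, so the sum is the coefficient of $\prod_e\alpha_e$ in $f_0g$. The monomials of $\psi$ and $\phi$ multiply to $\prod_e\alpha_e$ exactly when $\psi$ and $\phi$ partition $E(H)$, so this coefficient is $r_A$.
\end{proof}

\section{The double count}\label{S:swap}

\subsection{Set-up}

\begin{definition}
For a spanning 2-forest $\phi$ and vertices $x,y$ of $H$, let $\delta_\phi(x,y)$ be $1$ if $x$ and $y$ lie in different trees of $\phi$, and $0$ otherwise. Put
\[ Q(x,y)=\sum_{(\psi,\phi)\in\cP}\delta_\phi(x,y), \qquad W(x)=\sum_{z\in V(H)}(4-\deg_H z)\,Q(x,z). \]
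\end{definition}

\subsection{Swapping two forests}

\begin{lemma}\label{swap}
The integer $W(x)$ is the same for every vertex $x$ of $H$.
\end{lemma}

\begin{proof}
For vertices $x,y$ of $H$ let
\[ S(x,y)=\sum_{(\phi',e,\phi)}\bigl(\delta_{\phi'}(x,t)-\delta_{\phi'}(x,u)\bigr)\bigl(\delta_{\phi}(y,t)-\delta_{\phi}(y,u)\bigr), \]
summed over all ordered partitions of $E(H)$ into a spanning 2-forest $\phi'$, a single edge $e=tu$, and a spanning 2-forest $\phi$. The summand does not depend on which end of $e$ is called $t$. Swapping $\phi'$ and $\phi$ shows that $S(x,y)=S(y,x)$.

We now evaluate $S(x,y)$. The first factor vanishes unless $e$ joins the two trees of $\phi'$, that is, unless $\psi=\phi'\cup\{e\}$ is a spanning tree. Such triples correspond bijectively to pairs $(\psi,\phi)\in\cP$ with a chosen edge $e\in\psi$. Let $t$ always be the end of $e$ farther from $x$ in $\psi$. Then the first factor is $1$, and
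\begin{equation}\label{eq:inner}
S(x,y)=\sum_{(\psi,\phi)\in\cP}\ \sum_{tu\in\psi}\bigl(\delta_{\phi}(y,t)-\delta_{\phi}(y,u)\bigr).
\end{equation}
A vertex $z\neq x$ is the far end of one edge of $\psi$ and the near end of $\deg_\psi z-1$ edges, while $x$ is the near end of all its $\deg_\psi x$ edges. The inner sum in \eqref{eq:inner} is therefore
\[ \sum_z(2-\deg_\psi z)\,\delta_\phi(y,z)-2\,\delta_\phi(x,y). \]
The vertices $z$ with $\delta_\phi(y,z)=1$ are those of one tree of $\phi$. A tree on $k$ vertices has degree sum $2k-2$, so
\[ \sum_z(2-\deg_\phi z)\,\delta_\phi(y,z)-2=0. \]
Add these two expressions, use $\deg_\psi z+\deg_\phi z=\deg_H z$, and sum over $\cP$. The result is
\[ S(x,y)=W(y)-2\,Q(x,y)-2\,|\cP|. \]
Since $S$ and $Q$ are symmetric, $W(y)=W(x)$.
\end{proof}

\section{Completing the proof}\label{S:completing}

\begin{theorem}[Hu and Yeats \cite{HY}]\label{main}
For any two vertices $v$ and $w$ of a connected 4-regular graph $G$,
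\[ c_2^{(2)}(G-v)=c_2^{(2)}(G-w). \]
\end{theorem}

\begin{proof}
Since $G$ is connected, we may assume that $v$ and $w$ are adjacent and use the notation above. For a vertex $z$ of $H$, the number $4-\deg_H z$ counts the edges from $z$ to $\{v,w\}$. Thus
\[ W(x)=\sum_{z\in A}Q(x,z)+\sum_{z\in B}Q(x,z). \]
A 2-forest that splits a set of three vertices separates exactly four ordered pairs from that set, and any other 2-forest separates none. Therefore
\[ \sum_{x\in A}W(x)=4r_A+\sum_{x\in A,\,z\in B}Q(x,z), \qquad \sum_{x\in B}W(x)=4r_B+\sum_{x\in B,\,z\in A}Q(x,z). \]
The left-hand sides are equal by Lemma~\ref{swap}, since $|A|=|B|=3$. The two sums on the right are equal because $Q$ is symmetric. So $r_A=r_B$, and Proposition~\ref{count} finishes the proof.
\end{proof}

\section{Parallel edges and higher $p$}\label{S:further}

\subsection{Parallel edges}

Theorem~\ref{main} also holds for loopless multigraphs with at least four vertices, the minimum for which $c_2(G-v)$ is defined. With exactly four vertices, disjoint pairs of vertices are joined by equally many edges, so all decompletions are isomorphic. Suppose then that $h\geq3$, with $v$ and $w$ adjacent.

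If $vw$ is a single edge, the proof is unchanged once $A$ and $B$ are read as lists that may contain repetitions. When $a_j=a_k$ with $j\neq k$ we have $f_j=f_k=f_{123}=0$, and \eqref{eq:dodgson} is trivial.

If $vw$ is a multiple edge, then $w$ has degree one or two in $G-v$. Contract an edge at $w$ to obtain a multigraph $K$ with $h$ vertices. Then $\Psi_{G-v}$ is either $\Psi_K$ itself or $\Psi_K$ with one variable replaced by a sum of two, so $[\Psi_{G-v}]_2=2[\Psi_K]_2$. The divisibility in Definition~\ref{def:c2} remains valid with loops and parallel edges \cite[Proposition-Definition 18]{k3}, and it is immediate here if $K$ is disconnected. Hence $c_2^{(2)}(G-v)=0$, and likewise $c_2^{(2)}(G-w)=0$.

\subsection{Higher $p$}

The proof gives $r_A=r_B$ as integers. In an ordered partition of the edges of $G-v$ into two spanning trees, $w$ is a leaf of one tree and has degree two in the other. Deleting $w$ leaves a pair $(\psi,\phi)\in\cP$ with $\phi$ splitting $A$, and each such pair arises four times. So there are $4r_A$ such partitions, and we recover the fact that their number is independent of $v$. This is the 4-regular case of the independence statement in \cite[Theorem 1.3]{PY}.

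For odd $p$, the invariant counts partitions of $p-1$ copies of each edge into $p-1$ trees and $p-1$ forests. Lemma~\ref{swap} concerns partitions with one tree and one forest, and we make no claim about these larger counts. Completion invariance at odd primes is proved in \cite{PY}.

\end{document}
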